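\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complemented subspaces of $\ell_\infty^c(\lambda)$]{Short proofs of the Johnson--Kania--Schechtman theorems on spaces of countably supported functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B26, 47L10; Secondary 46B03, 46H10, 47L20}

\begin{abstract}
Johnson, Kania and Schechtman classified the complemented subspaces of the space $\ell_\infty^c(\lambda)$ of bounded, countably supported functions on an infinite cardinal $\lambda$, as well as the closed ideals of operators on this space that contain the weakly compact operators. They also found the unique maximal ideals of $\mathscr{B}(\ell_\infty^c(\lambda))$ and $\mathscr{B}(\ell_\infty(\lambda))$. We derive all these results from one elementary observation: on a nearly extremal family of vectors, an operator is diagonally dominant. The proofs use neither Rosenthal's disjointification lemma nor its consequences, and they do not assume Lindenstrauss' theorem that $\ell_\infty$ is prime.
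\end{abstract}

\maketitle

\section{Introduction and the statements of the main results}

For a set $\Gamma$, let $\ell_\infty^c(\Gamma)$ be the closed subspace of $\ell_\infty(\Gamma)$ formed by the functions with countable support. The purpose of this note is to give short proofs of four theorems of Johnson, Kania and Schechtman (\cite[Theorems 1.1--1.4]{jks}). The first two concern ideals in the algebra $\mathscr{B}(X)$ of operators on a Banach space $X$. Given another Banach space $E$, we write $\mathscr{S}_E(X)$ for the set of operators on $X$ that are bounded below on no subspace isomorphic to $E$.

\begin{theorem}\label{maximal}
Let $X=\ell_\infty(\lambda)$ or $X=\ell_\infty^c(\lambda)$, where $\lambda$ is an infinite cardinal. The algebra $\mathscr{B}(X)$ has exactly one maximal ideal, namely $\mathscr{S}_X(X)$. An operator $T\in\mathscr{B}(X)$ lies outside this ideal if and only if $I_X=ATB$ for some $A,B\in\mathscr{B}(X)$.
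\end{theorem}

\begin{theorem}\label{ideals}
If $\lambda$ is an infinite cardinal and $\mathscr{J}$ is a closed ideal of $\mathscr{B}(\ell_\infty^c(\lambda))$ containing all weakly compact operators, then there is an infinite cardinal $\kappa\leqslant\lambda^+$ with $\mathscr{J}=\mathscr{S}_{\ell_\infty^c(\kappa)}(\ell_\infty^c(\lambda))$.
\end{theorem}

The other two concern complemented subspaces.

\begin{theorem}\label{homogeneous}
If $\lambda$ is an infinite cardinal, then every isomorphic copy of $\ell_\infty^c(\lambda)$ in $\ell_\infty^c(\lambda)$ contains a further such copy that is complemented in $\ell_\infty^c(\lambda)$.
\end{theorem}

\begin{theorem}\label{classification}
If $\lambda$ is an infinite cardinal and $X$ is a complemented subspace of $\ell_\infty^c(\lambda)$ of infinite dimension, then $X\cong\ell_\infty^c(\kappa)$ for some cardinal $\kappa$ with $\omega\leqslant\kappa\leqslant\lambda$. Moreover, $\ell_\infty^c(\lambda)$ is primary.
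\end{theorem}

Let us recall how Theorem~\ref{classification} is reached in \cite{jks}. The argument draws three times on Rosenthal's paper \cite{ros}.
\begin{itemize}
\item His theorem on operators from $c_0(\Gamma)$ gives a copy of $c_0(\kappa)$ in $X$ (\cite[Proposition~3.1]{jks}).
\item After a disjointly supported subfamily has been extracted and an operator has been extended by injectivity, his theorem on operators from $\ell_\infty(\Gamma)$ gives a copy of $\ell_\infty^c(\kappa)$ (\cite[Propositions 3.2 and 3.6]{jks}).
\item After two lattice structures have been compared and another operator has been extended, his lemma on finitely additive measures gives a complemented copy (\cite[Lemma 3.8 and Theorem 1.3]{jks}).
\end{itemize}
The case $\kappa=\omega$ is delegated to Lindenstrauss' theorem (\cite{lin}). Theorems~\ref{maximal} and~\ref{ideals} rest on the same results, and the latter needs a further lemma for limit cardinals.

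We replace these three stages with a single step, Proposition~\ref{factor}. Rather than start from an arbitrary family of vectors on which an operator is large and thin it out until the off-diagonal terms are small, we choose a family on which the operator is almost \emph{as large as possible}. Each diagonal entry then takes up more than half of the norm of its row, so the Neumann series factors the identity through the operator. This argument does not depend on the cardinal, and it is the same for $\ell_\infty(\lambda)$ and $\ell_\infty^c(\lambda)$. Theorems~\ref{maximal} and~\ref{homogeneous} follow with no outside input. For Theorems~\ref{ideals} and~\ref{classification} we quote one textbook theorem of Pe\l czy\'nski about operators on $\ell_\infty$, which is used in \cite{jks} as well.

The extremal choice is an adaptation of the blocking argument in James' distortion theorem for $c_0$ (\cite{james}). Theorems of James' type were obtained for $\ell_\infty^c(\omega_1)$ and related spaces by Partington (\cite{partington}), and for complemented copies of $c_0$ by Dowling, Randrianantoanina and Turett (\cite{drt}). Splitting a set of cardinality $\kappa$ into $\kappa$ sets of the same size is also the device behind Kupka's proof of Rosenthal's lemma (\cite{kupka}). From \cite{jks} we keep the maximal disjoint family in Proposition~\ref{approx}, its application to projections, and the concluding use of the decomposition method. The statement of Proposition~\ref{factor} can be assembled from \cite{jks} and \cite{ros}; our contribution is its direct proof and the resulting route to the four theorems.

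Among later papers, that of Horv\'ath and Kania (\cite{hk}) supplies details for several arguments of \cite{jks}, while quoting the results on $\ell_\infty^c(\lambda)$. Acuaviva and Kania (\cite{acuk}) establish the uniform primary factorisation property for a class of spaces including $\ell_\infty^c(\lambda)$, which recovers the primariness of this space and the uniqueness of the maximal ideal. The fifth theorem of \cite{jks}, a reformulation of Daws' earlier description of the closed ideals of operators on $c_0(\lambda)$ and $\ell_p(\lambda)$, is not considered here.

\section{Preliminaries}

Scalars may be real or complex. Operators are bounded and linear, ideals are two-sided, and a \emph{contraction} is an operator of norm at most one. A space $X$ is \emph{primary} if $X\cong Y\oplus Z$ forces $Y\cong X$ or $Z\cong X$.

The identity $I_E$ of a Banach space $E$ \emph{factors through} $T\in\mathscr{B}(X)$ if $I_E=ATB$ for some operators $B\colon E\to X$ and $A\colon X\to E$. In that case $B$ and $TB$ are isomorphic embeddings, and $TBA$ is a projection onto $TB[E]$. Thus $T\notin\mathscr{S}_E(X)$, and the range of $T$ contains a copy of $E$ that is complemented in $X$.

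The letters $\kappa$ and $\lambda$ always denote infinite cardinals. The symbol $E_\Gamma$ stands either for $\ell_\infty(\Gamma)$, for every set $\Gamma$, or for $\ell_\infty^c(\Gamma)$, for every set $\Gamma$. The unit vectors are denoted by $e_\alpha$. For $\Lambda\subseteq\Gamma$ we let $P_\Lambda$ be multiplication by the indicator function of $\Lambda$, and we identify $E_\Lambda$ with $P_\Lambda[E_\Gamma]$. Up to isometry, $E_\Lambda$ depends only on the cardinality $|\Lambda|$.

Call a family $(f_\alpha)_{\alpha<\kappa}$ in $E_\lambda$ \emph{admissible} if
\[
\sum_{\alpha<\kappa}|f_\alpha(t)|\leqslant 1\qquad(t<\lambda).
\]
For example, disjointly supported unit vectors form an admissible family. Every admissible family defines a contraction $B\colon E_\kappa\to E_\lambda$ with $Be_\alpha=f_\alpha$, by
\begin{equation}\label{sum}
(Bz)(t)=\sum_{\alpha<\kappa}z(\alpha)f_\alpha(t)\qquad(z\in E_\kappa,\ t<\lambda);
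\end{equation}
note that $Bz$ has countable support when $z$ and all the $f_\alpha$ do. Conversely, if $B\colon c_0(\kappa)\to E_\lambda$ is a contraction, then $(Be_\alpha)_{\alpha<\kappa}$ is admissible, as one sees by applying $B$ to finite sums $\sum\theta_\alpha e_\alpha$ with $|\theta_\alpha|=1$. Together, these two facts show that contractions between our spaces carry admissible families to admissible families.

We shall use two classical results of Pe\l czy\'nski. The first enters only at the countable level.

\begin{lemma}\label{weak}
For an operator $T$ from $\ell_\infty^c(\lambda)$ to a Banach space, the following are equivalent: $T$ is weakly compact; $T$ is bounded below on no infinite-dimensional subspace; $T$ is bounded below on no copy of $c_0$.
\end{lemma}

\begin{proof}
For operators on a $C(K)$-space, and in particular on $\ell_\infty$, this is Pe\l czy\'nski's theorem (\cite{pel}; see also \cite[Section 5.5]{ak}). Each of the three conditions can be tested on separable subspaces, the first by the Eberlein--\v{S}mulian theorem. Every separable subspace of $\ell_\infty^c(\lambda)$ lies in $\ell_\infty(\Lambda)$ for some countably infinite $\Lambda\subseteq\lambda$, so the general case follows.
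\end{proof}

The second is the decomposition method.

\begin{lemma}\label{decomposition}
If each of the Banach spaces $X$ and $E_\kappa$ is isomorphic to a complemented subspace of the other, then $X\cong E_\kappa$.
\end{lemma}

\begin{proof}
Put $E=E_\kappa$. Then $E\cong E\oplus E$ and $E\cong E_{\kappa\times\omega}=\ell_\infty(E)$. From $X\cong V\oplus E$ we get $X\cong X\oplus E$. From $E\cong X\oplus W$ we get $E\cong\ell_\infty(X)\oplus\ell_\infty(W)\cong X\oplus E$.
\end{proof}

\section{Auxiliary results}

For $T\in\mathscr{B}(E_\lambda)$ put
\[
m_\kappa(T)=\sup\Big\{\inf_{\alpha<\kappa}\|Tf_\alpha\|\colon (f_\alpha)_{\alpha<\kappa}\text{ is an admissible family in }E_\lambda\Big\},
\]
so that $0\leqslant m_\kappa(T)\leqslant\|T\|$.

\begin{proposition}\label{factor}
The following conditions on $T\in\mathscr{B}(E_\lambda)$ are equivalent:
\begin{enumerate}
\item[(i)] $m_\kappa(T)>0$;
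\item[(ii)] $I_{E_\kappa}$ factors through $T$;
\item[(iii)] $T$ is bounded below on a copy of $E_\kappa$;
\item[(iv)] $T$ is bounded below on a copy of $c_0(\kappa)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (ii)$\Rightarrow$(iii)$\Rightarrow$(iv). Under (iv) there is a contraction $B\colon c_0(\kappa)\to E_\lambda$ with $TB$ bounded below, and the admissible family $(Be_\alpha)_{\alpha<\kappa}$ gives (i).

Assume (i), and scale $T$ so that $m_\kappa(T)=4$. Take an admissible family $(f_\alpha)_{\alpha<\kappa}$ with $\|Tf_\alpha\|>3$ for all $\alpha$, and let $B$ be the contraction \eqref{sum}. Partition $\kappa$ into sets $\Gamma_\beta$ ($\beta<\kappa$), each of cardinality $\kappa$. If every $E_{\Gamma_\beta}$ contained a unit vector $z_\beta$ with $\|TBz_\beta\|>5$, then the admissible family $(Bz_\beta)_{\beta<\kappa}$ would give $m_\kappa(T)\geqslant5$. Hence one of these sets, which we call $\Gamma$, satisfies
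\[
\|TBz\|\leqslant5\|z\|\qquad(z\in E_\Gamma).
\]

For $\alpha\in\Gamma$ choose $t_\alpha<\lambda$ so that $d_\alpha=(TBe_\alpha)(t_\alpha)$ has modulus greater than $3$. If $y\in E_\Gamma$, $\|y\|\leqslant1$ and $y(\alpha)=0$, then $\|y+\theta e_\alpha\|=1$ whenever $|\theta|=1$, and a suitable choice of $\theta$ yields $|(TBy)(t_\alpha)|+|d_\alpha|\leqslant5$. Taking $y=z-z(\alpha)e_\alpha$ for $z$ in the unit ball, we obtain
\begin{equation}\label{dominant}
|(TBz)(t_\alpha)-d_\alpha z(\alpha)|\leqslant2\|z\|\qquad(z\in E_\Gamma,\ \alpha\in\Gamma).
\end{equation}

The points $t_\alpha$ are distinct, since for $\alpha\neq\gamma$ in $\Gamma$ this gives $|(TBe_\gamma)(t_\alpha)|\leqslant2<|(TBe_\gamma)(t_\gamma)|$. Therefore the formula $(Ag)(\alpha)=g(t_\alpha)/d_\alpha$ preserves countability of supports and defines an operator $A\colon E_\lambda\to E_\Gamma$. By \eqref{dominant}, the operator $D=ATB|_{E_\Gamma}$ satisfies $\|D-I_{E_\Gamma}\|\leqslant2/3$. So $D$ is invertible and $I_{E_\Gamma}=(D^{-1}A)T(B|_{E_\Gamma})$. As $|\Gamma|=\kappa$, this proves (ii).
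\end{proof}

\begin{corollary}\label{isideal}
The set $\mathscr{S}_{E_\kappa}(E_\lambda)$ is a closed ideal of $\mathscr{B}(E_\lambda)$. For $\kappa>\lambda$ it is the whole algebra.
\end{corollary}

\begin{proof}
By Proposition~\ref{factor}, this set consists of the operators through which $I_{E_\kappa}$ does not factor, so it is stable under multiplication on either side. It also equals $\{T\colon m_\kappa(T)=0\}$, which is closed because $|m_\kappa(S)-m_\kappa(T)|\leqslant\|S-T\|$. If $\|(S+T)f_\alpha\|\geqslant2\delta>0$ for all $\alpha<\kappa$, then one of the inequalities $\|Sf_\alpha\|\geqslant\delta$, $\|Tf_\alpha\|\geqslant\delta$ holds for $\kappa$ many $\alpha$. Since admissibility passes to subfamilies, the set is stable under addition.

At each point of $\lambda$, only countably many members of an admissible family are non-zero. Such a family thus has at most $\lambda$ non-zero members, and $m_\kappa$ vanishes identically for $\kappa>\lambda$.
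\end{proof}

The next proposition is specific to countable supports. It will give both classification theorems.

\begin{proposition}\label{approx}
Suppose that $T\in\mathscr{B}(\ell_\infty^c(\lambda))$ is not weakly compact, and let $\varepsilon>0$. Then there is an infinite set $\Lambda\subseteq\lambda$ such that $\|T-TP_\Lambda\|\leqslant\varepsilon$ and the identity of $\ell_\infty^c(\Lambda)$ factors through $T$.
\end{proposition}

\begin{proof}
By Zorn's lemma there is a maximal set $F$ of disjointly supported unit vectors $f$ with $\|Tf\|>\varepsilon$. Let $\Lambda$ be the union of $\omega$ and the supports of the members of $F$. Maximality gives $\|TP_{\lambda\setminus\Lambda}\|\leqslant\varepsilon$.

If $F$ is infinite, then $|\Lambda|=|F|$, and so $m_{|\Lambda|}(T)\geqslant\varepsilon$. If $F$ is finite, then $|\Lambda|=\omega$, and $T$ is bounded below on a copy of $c_0$ by Lemma~\ref{weak}. In both cases Proposition~\ref{factor} applies with $\kappa=|\Lambda|$.
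\end{proof}

\section{Proofs of Theorems~\ref{maximal}, \ref{ideals}, \ref{homogeneous} and~\ref{classification}}

\begin{proof}[Proof of Theorem~\ref{maximal}]
By Corollary~\ref{isideal}, $\mathscr{S}_X(X)$ is an ideal, and it does not contain $I_X$. By Proposition~\ref{factor} with $\kappa=\lambda$, the operators outside it are exactly those through which $I_X$ factors. No such operator belongs to a proper ideal, so $\mathscr{S}_X(X)$ contains every proper ideal.
\end{proof}

In the remaining three proofs $E_\Gamma=\ell_\infty^c(\Gamma)$.

\begin{proof}[Proof of Theorem~\ref{ideals}]
Let $\kappa$ be the least infinite cardinal with $\mathscr{J}\subseteq\mathscr{S}_{E_\kappa}(E_\lambda)$. By Corollary~\ref{isideal}, it exists and is at most $\lambda^+$. We show that every $T\in\mathscr{S}_{E_\kappa}(E_\lambda)$ belongs to $\mathscr{J}$. By hypothesis we may assume that $T$ is not weakly compact.

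Given $\varepsilon>0$, take $\Lambda$ from Proposition~\ref{approx}. Since $T$ is bounded below on a copy of $E_\Lambda$ but on no copy of $E_\kappa$, we have $|\Lambda|<\kappa$. By the minimality of $\kappa$, some $S\in\mathscr{J}$ is bounded below on a copy of $E_\Lambda$, and Proposition~\ref{factor} gives a factorisation $I_{E_\Lambda}=ASB$. Hence
\[
TP_\Lambda=(TA)S(BP_\Lambda)\in\mathscr{J}.
\]
As $\|T-TP_\Lambda\|\leqslant\varepsilon$, with $\varepsilon$ arbitrary, and $\mathscr{J}$ is closed, $T\in\mathscr{J}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homogeneous}]
A copy $Y$ of $E_\lambda$ in $E_\lambda$ is the range of an operator $T\in\mathscr{B}(E_\lambda)$ that is bounded below. Proposition~\ref{factor} gives a factorisation $I_{E_\lambda}=ATB$, and $TBA$ projects onto a subspace of $Y$ isomorphic to $E_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
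Let $P$ be a projection of $E_\lambda$ onto $X$. It is bounded below on $X$, so by Lemma~\ref{weak} it is not weakly compact. Take $\Lambda$ from Proposition~\ref{approx}, applied to $P$ with $\varepsilon=1/2$. Since $I_{E_\Lambda}$ factors through $P$, the space $X$ contains a complemented copy of $E_\Lambda$. On the other hand,
\[
\|x-PP_\Lambda x\|=\|(P-PP_\Lambda)x\|\leqslant\tfrac12\|x\|\qquad(x\in X),
\]
so the composition
\[
X\xrightarrow{\ P_\Lambda\ }E_\Lambda\xrightarrow{\ P\ }X
\]
is invertible, and $X$ is isomorphic to a complemented subspace of $E_\Lambda$. By Lemma~\ref{decomposition}, $X\cong\ell_\infty^c(\kappa)$ with $\kappa=|\Lambda|$.

Finally, let $E_\lambda=Y\oplus Z$. The two associated projections add up to the identity, so one of them, say the one onto $Y$, lies outside the maximal ideal of Theorem~\ref{maximal}. The identity factors through it, so $Y$ contains a complemented copy of $E_\lambda$, and $Y\cong E_\lambda$ by Lemma~\ref{decomposition}.
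\end{proof}

\end{document}
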